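# Odd–even Jahn-Teller effect of a mobile impurity in one-dimensional confined fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state structure of a strongly repulsive impurity among $N$ harmonically trapped one-dimensional fermions, for every $N$ and without a Born-Oppenheimer approximation. Suppose the impurity's mass and trap frequency are at least those of the fermions, and one of them is larger. We prove that at infinite repulsion the energy increases strictly with the imbalance between the numbers of fermions on its two sides. The ground state is therefore nondegenerate for even $N$ and exactly twofold degenerate for odd $N$, where the impurity is displaced from the trap center. For a lighter impurity at equal trap frequency the ordering is reversed. For odd $N$ and the heavy or tightly trapped impurity, the two lowest exact levels split conically in the trap displacement and the inverse repulsion $1/g$. The static polarizability then grows linearly in $g$, while its adiabatic approximation stays bounded.

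## I. Introduction

Jahn and Teller showed in 1937 that an orbital degeneracy makes a symmetric non-linear molecule unstable against distortion [1]. The same mechanism acts between levels that are merely close, and is then called the pseudo Jahn-Teller effect [2]. Few-fermion experiments, which control both the atom number and the interaction [3], offer a way to study it outside chemistry.

Becker, Koutentakis and Schmelcher proposed such a realization, namely a heavy impurity repelling $N$ trapped fermions with strength $g$ [4], and later studied its dynamics [5]. Their Theorem 1 concerns the bath Hamiltonian in the frame of the impurity. It uses parity to show that the lowest level is degenerate at $g=\infty$ for odd $N$, and leaves the even case undecided. They derive a conical intersection in the impurity position and $1/g$ for infinite impurity mass. At finite mass they support it by perturbation theory and by numerical results for $N=5$.

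Parity alone cannot give more. At $g=\infty$ there are $N+1$ disconnected orderings of the particles, and one must know which is lowest. For equal masses and traps they are all degenerate [6]. For unequal masses, the three-body problem is solvable [7], larger few-body systems have been treated numerically [8–10], and special mass sequences are integrable in particular orderings [11]. Volosniev compared the four-body orderings to first order in the mass difference and gave a local-density argument for large systems [12]. These works indicate that a heavy impurity prefers the middle of a harmonic trap. The conclusion depends on the trap, since in a box it prefers the edge [12]. We know of no proof for general $N$.

Here we prove the complete ordering for all $N$. We also prove that the distortion is nonzero and that the conical splitting exists at finite mass. The results hold for the full $(N+1)$-body Hamiltonian. They hold as well for the bath Hamiltonian of Ref. [4], and settle its even case whenever the impurity is at least as heavy as a fermion.

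Section II defines the model and Sec. III presents our two tools. Section IV treats infinite repulsion, Sec. V the pseudo Jahn-Teller effect at finite repulsion, and Sec. VI concludes. The proofs are given in Appendices A–D.

## II. Setup and Hamiltonian

We set $\hbar=m_B=\omega_B=1$ and write $M=m_I/m_B$ and $\omega=\omega_I/\omega_B$. The Hamiltonian of $N$ spin-polarized fermions and one impurity is

$$
H_{\rm lab}=\sum_{j=1}^N\Big[\frac{p_j^2+x_j^2}{2}+g\,\delta(x_j-x_I)\Big]+\frac{p_I^2}{2M}+\frac{M\omega^2x_I^2}{2}.\tag{1}
$$

With $r_j=x_j-x_I$, the bath Hamiltonian of Ref. [4] in the Lee-Low-Pines frame, including recoil, is

$$
H_{\rm LLP}=\sum_{j=1}^N\Big[\frac{-\partial_{r_j}^2+r_j^2}{2}+g\,\delta(r_j)\Big]-\frac1{2M}\Big(\sum_j\partial_{r_j}\Big)^2.\tag{2}
$$

We treat both at once. Let $W=N+M$, let $X$ be the center of mass, and put $Q=x_I-bX$ with $b\in\{0,1\}$. Define

$$
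H=\sum_{j=1}^N\Big[\frac{p_j^2+x_j^2}{2}+g\,\delta(x_j-x_I)\Big]+\frac{p_I^2}{2M}+\frac{Mx_I^2}{2}+\frac\kappa2Q^2.\tag{3}
$$

For $b=0$ we take $\kappa=M(\omega^2-1)$, so that $H=H_{\rm lab}$. For $b=1$ we take $\kappa=W$. Then

$$
\sum_jr_j^2=\sum_jx_j^2+Mx_I^2-WX^2+WQ^2,\qquad \sum_jr_j=-WQ,\tag{4}
$$

so $H$ is $H_{\rm LLP}$ plus a decoupled oscillator in $X$.

We consider three cases, each with $\kappa\ge0$:

- **(A)** $b=0$, $M\ge1$, $\omega\ge1$ and $(M,\omega)\ne(1,1)$.
- **(B)** $b=1$ and $M\ge1$.
- **(C)** $b=0$, $M<1$ and $\omega=1$.

Case (A) contains the main parameter choice of Ref. [4], $M=\omega=4$.

By antisymmetry we may restrict to $x_1<\dots<x_N$ with Dirichlet conditions. At $g=\infty$ this region splits into convex cones $\Omega_0,\dots,\Omega_N$. In the sector $\Omega_k$, exactly $k$ fermions lie to the left of the impurity, and the imbalance is $\Delta N=2k-N$.

Each sector has a simple lowest Dirichlet eigenvalue $E_k$ with a normalized positive eigenfunction $\Phi_k$. We write $\mathbb P_k$ and $\langle\cdot\rangle_k$ for probabilities and averages with density $\Phi_k^2$. Parity gives $E_k=E_{N-k}$.

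## III. Methodology

### A. A reflection inequality

To compare neighboring sectors, we group the particles into nested pairs, starting with the impurity and one neighbor. Some fermions are left over on the more populated side. Exchanging the impurity with its neighbor reflects the paired particles, and only the leftover fermions detect this reflection.

In the following lemma, $y_1,\dots,y_n$ will be the centers of mass of the pairs, $y_0$ that of the leftover fermions, and $\zeta$ the remaining coordinates.

Let $n\ge1$ and let $\mu_0,\dots,\mu_n>0$ have sum $W$. Let $\zeta$ range over a nonempty cone $\mathcal C$ defined by finitely many strict linear inequalities; $\zeta$ may be absent. Let $f,h,a_1,\dots,a_n$ be linear functions of $\zeta$, with $f,h\ge0$ and $a_1,\dots,a_{n-1}>0$ on $\mathcal C$. For $\sigma=\pm$ put $s_1=y_1+\sigma f$ and $s_i=y_i$ for $i\ge2$, and define

$$
\Omega^\sigma=\{\zeta\in\mathcal C,\ \ |s_{i+1}-s_i|<a_i\ (1\le i<n),\ \ s_n-y_0>a_n\}.\tag{5}
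$$

With $Q_0=y_1-(b/W)\sum_{i=0}^n\mu_iy_i$ and $\kappa\ge0$, consider

$$
K^\sigma=\sum_{i=0}^n\Big[-\frac{\partial_{y_i}^2}{2\mu_i}+\frac{\mu_iy_i^2}{2}\Big]+\frac\kappa2(Q_0-\sigma h)^2-\varphi(\sigma Q_0)+K_\zeta .\tag{6}
$$

Here $K_\zeta$ is a confining harmonic Hamiltonian in $\zeta$ plus any bounded continuous function of $\zeta$. The function $\varphi$ is $C^2$, with bounded $\varphi'\ge0$ and $\sup|\varphi''|<\mu_1$.

**Lemma 1.** *The lowest Dirichlet eigenvalues $E^\sigma$ of $K^\sigma$ on $\Omega^\sigma$ satisfy $E^+\le E^-$.*

The proof in Appendix A compares two path integrals by coupling Markov processes. This idea goes back to Holley; see Ref. [13], also for diffusions. The usual coordinatewise comparison fails here, because the mass imbalance moves the inner and outer pairs in opposite directions. We overcome this by splitting the response into one part that is monotone in Jacobi coordinates and another that is monotone in the original coordinates.

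### B. Tails of the sector ground states

To obtain strict inequalities we use exact Gaussian decay rates. Put $\varpi=\sqrt{1+N/M}$ and

$$
\nu=\begin{cases}M\omega,&b=0,\\ M(1+\varpi),&b=1,\end{cases}\qquad \gamma(m)=m-\frac{m^2}{N+\nu}.\tag{7}
$$

Then $\nu>1$ in cases (A) and (B), and $\nu<1$ in case (C). We say that an observable $Z$ has *rate* $\gamma$ in sector $k$ if $-L^{-2}\ln\mathbb P_k(Z>L)\to\gamma$ as $L\to\infty$.

**Lemma 2.** *In cases (A)–(C) the following hold.*

*(i) If $m\ge1$ fermions lie on one side of the impurity, its distance to the nearest of them has rate $\gamma(m)$.*

*(ii) For $b=0$, the rate of $Q$ in sector $k$ is $\nu+N-k$. For $b=1$ it is $W^2[1/k-1/(N+\nu)]$, read as infinite for $k=0$.*

The proof is given in Appendix B.

## IV. Ground-State Properties

### A. Ordering of the sector energies

**Theorem 1.** *Let $g=\infty$ and $N/2\le k<N$. Then*

$$
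E_k<E_{k+1}\quad\text{in cases (A) and (B)},\qquad E_k>E_{k+1}\quad\text{in case (C)}.\tag{8}
$$

*In cases (A) and (B), the ground level is therefore simple with $\Delta N=0$ for even $N$, and exactly twofold with $\Delta N=\pm1$ for odd $N$. In case (C) it is exactly twofold with $\Delta N=\pm N$ for every $N$.*

We prove this in Appendix C. For a common trap frequency the theorem covers all mass ratios: the whole sequence of sector energies reverses at $M=1$ and has no other crossings. Case (B) shows that the even-$N$ degeneracy left open in Ref. [4] never occurs for $m_I\ge m_B$.

Two solvable limits provide checks. For a fixed wall at the origin, the bath energy is $[N(N+1)+\Delta N^2]/2$. For $H_{\rm lab}$ with $N=2$ and $\omega=1$, the sectors are wedges [7], and

$$
E_1=\frac32+\frac\pi\alpha,\qquad E_2=\frac32+\frac{2\pi}{\pi-\alpha},\qquad \cos\alpha=\frac1{M+1}.
$$

Thus $E_1<E_2$ precisely when $M>1$.

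### B. Displacement of the impurity

A Jahn-Teller effect also requires the degenerate states to be distorted.

**Theorem 2.** *In cases (A)–(C), $\langle Q\rangle_k>0$ for every $k>N/2$.*

This is also proved in Appendix C. For odd $N$ in cases (A) and (B), the two ground states therefore carry displacements $\pm\bar Q$, where $\bar Q=\langle Q\rangle_{(N+1)/2}>0$. The distortion survives the impurity's zero-point motion at every finite mass and trap frequency in this range.

## V. Pseudo Jahn-Teller Effect

### A. Synthetic conical intersection at finite mass

We now consider $H-FQ$ at large positive $g$. For $H_{\rm lab}$, the force $F$ amounts to displacing the impurity trap by $F/(M\omega^2)$. For $H_{\rm LLP}$, Eq. (4) identifies $-FQ$ with the linear vibronic coupling $x\sum_jr_j$ of Ref. [4], at frozen impurity position $x=F/W$.

Let $\Gamma$ be the union of the contact surfaces $x_i=x_I$, with measure $dx_1\cdots dx_N$. On the contact faces of $\Omega_k$ define

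$$
j_k=\tfrac12(1+M^{-1})\,|\partial_{x_I}\Phi_k|,\tag{9}
$$

and set $j_k=0$ on the rest of $\Gamma$. Let $E_*=\min_kE_k$. Let $\chi(g)=\partial_F\langle Q\rangle|_{F=0}$ be the static polarizability of the ground state.

**Theorem 3.** *Fix $N$ and parameters in case (A) or (B), and let $\rho=|F|+1/g\to0$ with $g>0$.*

*(i) For odd $N$, put $C_0=\|j_{(N+1)/2}\|_\Gamma^2$ and $J=\langle j_{(N-1)/2},j_{(N+1)/2}\rangle_\Gamma$. Both are finite and strictly positive. The two lowest eigenvalues of $H-FQ$ are*

$$
E_*-\frac{C_0}{g}\pm\sqrt{\bar Q^2F^2+\frac{J^2}{g^2}}+o(\rho),\tag{10}
$$

*and all others stay a positive distance above $E_*$. In the ground state,*

$$
\langle Q\rangle=\frac{\bar Q^2F}{\sqrt{\bar Q^2F^2+J^2/g^2}}+o(1),\qquad \chi(g)=\frac{\bar Q^2}{J}\,g\,[1+o(1)].\tag{11}
$$

*(ii) For even $N$, the gap above the ground state stays bounded away from zero, $\langle Q\rangle\to0$, and $\chi(g)$ stays bounded.*

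The proof is in Appendix D. Expanding in $1/g$ through boundary derivatives is a known technique, both for trapped gases [14] and for Robin eigenvalues [15]. The new input is Theorems 1 and 2, which identify the degenerate space and show that the cone has two nonzero slopes.

For odd $N$, the limits in Eq. (11) do not commute. Sending $F\to0$ first gives $\langle Q\rangle=0$. Sending $g\to\infty$ first and then $F\to0^\pm$ gives $\pm\bar Q$. The crossover occurs at $|F|\sim J/(\bar Qg)$.

### B. Failure of the adiabatic approximation

The usual adiabatic Born-Oppenheimer approximation, without the Born-Huang term, replaces $H_{\rm lab}$ by

$$
\frac{p_I^2}{2M}+\frac{M\omega^2x_I^2}{2}+\varepsilon(x_I;g),
$$

where $\varepsilon$ is the bath ground-state energy at fixed $x_I$. Let $\chi_{\rm BO}$ be its polarizability.

**Corollary.** *In case (A) with odd $N$, $\chi_{\rm BO}(g)$ stays bounded as $g\to\infty$. Hence $\chi/\chi_{\rm BO}\to\infty$ at every finite mass ratio, however large.*

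## VI. Summary and Outlook

We have ordered all sector energies of an impenetrable impurity in a trapped Fermi gas, for any particle number. In cases (A) and (B), the ground-state doublet, its distortion and its conical splitting occur if and only if $N$ is odd. The displacement of the impurity in response to a shift of its trap distinguishes the two parities of $N$.

Several questions remain. We do not estimate the gaps $E_{k+1}-E_k$, so the remainders in Theorem 3 are not controlled uniformly in $N$. Our results for $H_{\rm lab}$ do not cover $\omega<1$, the main regime of Ref. [5]. Finally, Eq. (10) describes the repulsive half of the cone. A Berry-phase loop would also enter $1/g<0$, where bound dimers must be taken into account.

## Appendix A: Proof of Lemma 1

We reduce the claim to a finite-dimensional integral, sample both integrals with the same noise, and determine the sign of the difference.

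**Soft walls.** Replace $f,h$ by $|f|,|h|$, keeping their names. This changes nothing on $\Omega^\sigma$ and makes them nonnegative for all $\zeta$. Put

$$
w(x)=\lambda\min(x,0)^2,\qquad U_i(x)=w(a_i+x)+w(a_i-x).
$$

Each $U_i$ is even and convex, with Lipschitz derivative. Replace the Dirichlet conditions by the potential

$$
\sum_{i=1}^{n-1}U_i(s_{i+1}-s_i)+w(s_n-y_0-a_n),
$$

plus one term $w$ for each inequality defining $\mathcal C$.

As $\lambda\to\infty$, the lowest eigenvalue increases to $E^\sigma$. Indeed, it never exceeds $E^\sigma$, so the ground states are bounded in the oscillator form norm. A subsequence converges in $L^2$ to a function supported in $\overline{\Omega^\sigma}$. This function lies in the Dirichlet form domain because $\Omega^\sigma$ is convex, and lower semicontinuity gives the claim. We may therefore fix $\lambda<\infty$.

**Discrete path integral.** It suffices to show $\operatorname{Tr}e^{-\beta K^+}\ge\operatorname{Tr}e^{-\beta K^-}$ for the softened operators and every $\beta>0$. Their potentials are continuous and quadratically confining, so the traces are limits of periodic path integrals with $P\to\infty$ time slices [16]. With $\epsilon=\beta/P$ and $t\in\mathbb Z_P$, these integrals read

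$$
Z^\sigma=\int d\zeta\,e^{-S_0(\zeta)}\int dy\,e^{-S^\sigma(y)}R^\sigma(y).
$$

Here $S_0$ is independent of $\sigma$, and

$$
\begin{aligned}
S^\sigma&=\epsilon\sum_t\Big\{\sum_{i=0}^n\frac{\mu_i}{2}\Big[\frac{(y_i(t+1)-y_i(t))^2}{\epsilon^2}+y_i^2\Big]+\frac\kappa2(Q_0-\sigma h)^2\\
&\qquad\qquad-\varphi(\sigma Q_0)+\sum_{i=1}^{n-1}U_i(s_{i+1}-s_i)\Big\},\\
R^\sigma&=\exp\Big[-\epsilon\sum_tw(s_n-y_0-a_n)\Big].
\end{aligned}
$$

Fix the path $\zeta$. Since $S^-(y)=S^+(-y)$, the weights $e^{-S^\pm}$ have the same normalization. We must therefore show

$$
\langle R^+\rangle_{S^+}\ge\langle R^-\rangle_{S^-}.\tag{A1}
$$

**Coupling.** Let $y^\pm(\tau)$ start at zero and solve

$$
dy_i^\sigma(t)=-\frac1{\epsilon\mu_i}\frac{\partial S^\sigma}{\partial y_i(t)}\,d\tau+\sqrt{\frac2{\epsilon\mu_i}}\,dB_{i,t},
$$

with the same Brownian motions for both signs. Since $\mu_1Q_0^2\le\sum_i\mu_iy_i^2$ and $\sup|\varphi''|<\mu_1$, the action $S^\sigma$ is strongly convex. Its gradient is Lipschitz. The law of $y^\sigma(\tau)$ therefore converges to the invariant density proportional to $e^{-S^\sigma}$.

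Let $\Delta$ be the periodic second difference in $t$, divided by $\epsilon^2$. The drift of $y_i^\sigma$ is

$$
(\Delta-1)y_i^\sigma+\frac{U_i'-U_{i-1}'}{\mu_i}+\Big(\frac{\delta_{i1}}{\mu_1}-\frac bW\Big)\big[\sigma\varphi'(\sigma Q_0^\sigma)-\kappa(Q_0^\sigma-\sigma h)\big],
$$

where $U_i=0$ unless $1\le i<n$. Put

$$
\xi_i=(y_i^+-y_0^+)-(y_i^--y_0^-),\qquad1\le i\le n.
$$

The noise and the drift term with prefactor $b/W$ cancel in $\xi_i$. Moreover,

$$
Q_0^+-Q_0^-=\xi_1-\frac bW\sum_{j=1}^n\mu_j\xi_j.
$$

For $b=1$ this follows from the translation invariance of $Q_0$. For $b=0$ it holds because $y_0^+=y_0^-$.

Write $\mathcal D=\partial_\tau-\Delta+1$. Subtracting the equations gives

$$
\mu_i\mathcal D\xi_i=G_i[\xi]-G_{i-1}[\xi]+\delta_{i1}\Big(\psi-\kappa\xi_1+\frac{\kappa b}{W}\sum_{j=1}^n\mu_j\xi_j\Big),\tag{A2}
$$

where $G_0=G_n=0$ and

$$
G_i[\xi]=A_i(\xi_{i+1}-\xi_i-2f\delta_{i1}),\qquad \psi=2\kappa h+\varphi'(Q_0^+)+\varphi'(-Q_0^-)\ge0.
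$$

The coefficients $A_i(\tau,t)$ are difference quotients of $U_i'$, set to zero when the arguments coincide. They are bounded, measurable and nonnegative. We fix a realization of the noise and treat $A_i$ and $\psi$ as given functions.

**Sign of the difference.** We use an elementary positivity principle. Suppose $\dot v=\mathsf A(\tau)v+\mathsf s(\tau)$ and $v(0)=0$, where $\mathsf A$ is bounded with nonnegative off-diagonal entries and $\mathsf s\ge0$. Then $v\ge0$. To see this, multiply $v$ by $e^{C\tau}$ to make all entries nonnegative, and iterate the integral equation. Note that $\Delta$ has nonnegative off-diagonal entries.

Write $\xi=c+p$, where $c$ solves

$$
\mu_i\mathcal Dc_i=G_i[c]-G_{i-1}[c],\qquad c(0)=0.
$$

Introduce the partial centers of mass and Jacobi coordinates

$$
W_i=\sum_{j=1}^i\mu_j,\qquad Y_i=\frac1{W_i}\sum_{j=1}^i\mu_jc_j,\qquad \eta_i=c_{i+1}-Y_i.
$$

Summation gives $W_i\mathcal DY_i=G_i[c]$, so $Y_n=0$. Since $c_i-Y_i=(W_{i-1}/W_i)\eta_{i-1}$ for $i\ge2$, we have

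$$
G_1[c]=A_1(\eta_1-2f),\qquad G_i[c]=A_i\Big(\eta_i-\frac{W_{i-1}}{W_i}\eta_{i-1}\Big)\quad(2\le i<n),
$$

and

$$
\mathcal D\eta_i=\frac{G_{i+1}[c]}{\mu_{i+1}}-\Big(\frac1{\mu_{i+1}}+\frac1{W_i}\Big)G_i[c].
$$

The coefficients of $\eta_{i\pm1}$ and of $f$ are nonnegative, so $\eta\ge0$. It follows that $Y_{i+1}-Y_i=\mu_{i+1}\eta_i/W_{i+1}\ge0$ and $c_n\ge Y_n$. Consequently

$$
c_1=Y_1\le0,\qquad c_n\ge0,\qquad\sum_{j=1}^n\mu_jc_j=0.\tag{A3}
$$

For $n=1$ these relations hold because $c=0$.

With $A_0=A_n=0$, the remainder $p$ satisfies

$$
\begin{aligned}
\mu_i\mathcal Dp_i={}&A_i(p_{i+1}-p_i)+A_{i-1}(p_{i-1}-p_i)\\
&+\delta_{i1}\Big(\psi-\kappa c_1-\kappa p_1+\frac{\kappa b}{W}\sum_j\mu_jp_j\Big).
\end{aligned}
$$

Its off-diagonal coefficients are nonnegative, and its source $\psi-\kappa c_1$ is nonnegative by Eq. (A3). Hence $p\ge0$ and $\xi_n\ge0$.

On every time slice we thus have

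$$
(s_n-y_0)^+-(s_n-y_0)^-=\xi_n+2f\delta_{n1}\ge0.
$$

As $w$ is nonincreasing, $R^+(y^+(\tau))\ge R^-(y^-(\tau))$. Both functions are bounded and continuous. Averaging and letting $\tau\to\infty$ proves Eq. (A1). ∎

## Appendix B: Proof of Lemma 2

**The Gaussian reference state.** Let $\Psi_0$ be the ground state of Eq. (3) for distinguishable particles at $g=0$. Denote its energy by $E^{\rm free}$ and its probability measure by $\mathbb P_0$, and write $\Psi_0^2\propto e^{-\mathcal I}$. In this appendix only, the subscript $0$ refers to this state.

For $b=0$ we have $\mathcal I=\sum_jx_j^2+\nu x_I^2$. For $b=1$, $Q$ is a normal mode of mass $MW/N$ and frequency $\varpi$, and all other frequencies are $1$. Hence

$$
\mathcal I=\sum_jx_j^2+Mx_I^2+(\varpi-1)\frac{MW}{N}Q^2\qquad(b=1).
$$

Using Eq. (4) and $W=M\varpi^2$, we find in both cases

$$
\min_{\text{translations}}\mathcal I=\sum_jr_j^2-\frac{(\sum_jr_j)^2}{N+\nu},\qquad \operatorname{Cov}_{\mathbb P_0}(r_i,r_j)=\frac{\delta_{ij}+1/\nu}{2}.\tag{B1}
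$$

Conjugation by $\Psi_0$ turns the free imaginary-time evolution into an Ornstein-Uhlenbeck semigroup $\mathcal P_t$. Its paths are $T_tx$ plus a noise independent of $x$, where $T_t$ damps each normal mode at its own frequency. The Dirichlet evolution is the same process, killed on leaving $\Omega_k$. Put $\phi=\Phi_k/\Psi_0$, extended by zero.

**Upper bound on probabilities.** Dropping the killing gives $\phi\le e^{(E_k-E^{\rm free})t}\mathcal P_t\phi$. By Nelson's hypercontractivity theorem [17], for each $p<\infty$ and large $t$, $\mathcal P_t$ maps $L^2(\mathbb P_0)$ to $L^p(\mathbb P_0)$. Thus $\phi$ lies in every such $L^p$. Hölder's inequality gives, for every event $\mathcal E$ and $0<\delta<1$,

$$
\mathbb P_k(\mathcal E)\le C_\delta\,\mathbb P_0(\mathcal E)^{1-\delta}.\tag{B2}
$$

**Lower bound on probabilities.** Call a vector $v$ admissible if $T_tv\in\overline{\Omega_k}$ for all $t\ge0$. Since $\Omega_k+\overline{\Omega_k}\subset\Omega_k$, the survival probability obeys $\pi_t(x+Lv)\ge\pi_t(x)$ for $L\ge0$.

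As $t\to\infty$, $e^{(E_k-E^{\rm free})t}\pi_t$ converges in $L^2(\mathbb P_0)$ to $\langle\Phi_k,\Psi_0\rangle\phi$. Hence $\phi(x+Lv)\ge\phi(x)$ on $\Omega_k$. Integrating over a translate of a small interior ball gives, for any linear $Z$ with $Z(v)=1$,

$$
\mathbb P_k(Z>L)\ge e^{-\mathcal I(v)L^2-O(L)}.\tag{B3}
$$

By Eqs. (B2) and (B3), a linear observable $Z$ has rate $\gamma$ if we can find:

- a linear $\Lambda\ge Z$ on $\Omega_k$ with $\mathbb P_0$-variance $1/(2\gamma)$;
- an admissible $v$ with $Z(v)=1$ and $\mathcal I(v)=\gamma$.

**Part (i).** By parity, let the set $S$ of $m$ fermions lie to the right of the impurity. Take

$$
\Lambda=\frac1m\sum_{j\in S}r_j-\frac1{N+\nu-m}\sum_{j\notin S}r_j.
$$

It dominates the distance in question, and by Eq. (B1) its variance is $1/[2\gamma(m)]$.

Let $v$ have $r_j=1$ on $S$ and $r_j=0$ otherwise, translated so as to minimize $\mathcal I$. Then $\mathcal I(v)=\gamma(m)$. It remains to check admissibility.

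For $b=0$, put $a=m/(N+\nu)$. In $T_tv$ the left fermions, the impurity and the right fermions are at

$$
-ae^{-t}\le-ae^{-\omega t}\le(1-a)e^{-t}.
$$

For $b=1$,

$$
r_j(t)=r_j(0)e^{-t}-\frac mN(e^{-t}-e^{-\varpi t}),
$$

which is nonnegative on $S$ and nonpositive otherwise. Thus $v$ is admissible in both cases.

**Part (ii).** For $b=0$, let $S$ be the $m=N-k$ right fermions and take $\Lambda=(\nu x_I+\sum_Sx_j)/(\nu+m)$. Let $v$ equal $1$ on the impurity and on $S$, and $0$ otherwise. It is admissible because $0\le e^{-\omega t}\le e^{-t}$. This gives the rate $\nu+m$.

For $b=1$ and $k\ge1$, take $\Lambda$ and $v$ from part (i) for the $k$ left fermions. The observable $Z=WQ/k=-\sum_jr_j/k$ satisfies $Z\le\Lambda$ and $Z(v)=1$. So $Q$ has rate $W^2\gamma(k)/k^2$, as claimed. For $k=0$, $Q$ is negative throughout the sector. ∎

## Appendix C: Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Put $n=N-k\ge1$ and $q=2k+1-N\ge1$. Label all $N+1$ positions as

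$$
z_1<\dots<z_q<u_n<\dots<u_1<v_1<\dots<v_n.\tag{C1}
$$

The impurity is at $u_1$ in sector $k$ and at $v_1$ in sector $k+1$.

Set $s_i=(u_i+v_i)/2$ and $d_i=(v_i-u_i)/2$. Let $y_i$ be the center of mass of pair $i$, and $y_0$ that of $z_1,\dots,z_q$. The corresponding masses are $\mu_0=q$, $\mu_1=M+1$ and $\mu_i=2$ for $i\ge2$.

Let $\zeta$ consist of the $d_i$ and the differences $z_{j+1}-z_j$. The cone $\mathcal C$ is defined by $0<d_1<\dots<d_n$ and the positivity of these differences. Condition (C1) then becomes Eq. (5), with

$$
a_i=d_{i+1}-d_i\quad(i<n),\qquad a_n=d_n+(z_q-y_0).
$$

Here $z_q-y_0$ is linear in $\zeta$. The kinetic energy and the unit-frequency trap separate into a $y$ part and a $\zeta$ part. Both are the same in the two sectors.

With $\theta=(M-1)/(M+1)$, we have

$$
s_1=y_1\pm\theta d_1,\qquad Q=Q_0\mp(1-\theta)d_1,
$$

where the upper signs refer to sector $k$. We now apply Lemma 1 with $\varphi=0$.

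In cases (A) and (B), take $f=\theta d_1$ and $h=(1-\theta)d_1$. This gives $E_k\le E_{k+1}$. In case (C), $\kappa=0$ and $\theta<0$. Taking $f=|\theta|d_1$ and $h=0$ exchanges the roles of the sectors and gives $E_{k+1}\le E_k$.

Suppose that $E_k=E_{k+1}$. Add $\lambda\vartheta(d_1)$ to both Hamiltonians, with $\vartheta$ bounded and continuous. By Lemma 1, the same inequality holds for both signs of $\lambda$. The two eigenvalues are simple and hence differentiable in $\lambda$, so their derivatives at $\lambda=0$ agree:

$$
\langle\vartheta(d_1)\rangle_k=\langle\vartheta(d_1)\rangle_{k+1}.
$$

The distance $2d_1$ thus has the same distribution in both sectors. By Lemma 2(i), however, its rates are $\gamma(N-k)$ and $\gamma(k+1)$, and

$$
\gamma(k+1)-\gamma(N-k)=\frac{(2k+1-N)(\nu-1)}{N+\nu}\ne0.
$$

This contradiction proves strictness. The degeneracies follow from $E_k=E_{N-k}$ and the simplicity of each sector ground state. ∎

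**Proof of Theorem 2.** Use the same coordinates, with the innermost pair replaced by the impurity alone. Thus $y_1=x_I$, $d_1=0$, $\mu_1=M$, $n=N-k+1$ and $q=2k-N\ge1$. Now $f=h=0$, $Q_0=Q$ and $\Omega^+=\Omega^-=\Omega_k$.

Choose a smooth $\vartheta$ with $0\le\vartheta'\le1$, equal to $0$ below $L$ and to $1$ above $L+2$. Apply Lemma 1 with $\varphi(x)=\lambda[x-\vartheta(x)]$ for small $\lambda>0$. The first order in $\lambda$ gives

$$
2\langle Q\rangle_k\ge\langle\vartheta(Q)-\vartheta(-Q)\rangle_k\ge\mathbb P_k(Q>L+2)-\mathbb P_{N-k}(Q>L),
$$

where the last step uses parity. The rates in Lemma 2(ii) decrease strictly with the sector index. Since $k>N-k$, the right side is positive for large $L$. ∎

## Appendix D: Proofs of Theorem 3 and the Corollary

We work with real functions on $x_1<\dots<x_N$. Let $\mathfrak q$ be the quadratic form of $H$ at $g=0$, with domain $\mathcal V$. This space embeds compactly in $L^2$, and $\|Q\Psi\|^2\le C\mathfrak q[\Psi]$. Restriction to $\Gamma$ is a bounded map from $\mathcal V$ to $L^2(\Gamma)$ with dense range. Its kernel is the form domain at $g=\infty$.

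**Boundary flux.** By Eq. (B2), $\Phi_k$ has moments of all orders, so its Laplacian in mass-scaled coordinates lies in $L^2(\Omega_k)$. On a bounded convex domain, $u\in H_0^1$ and $\nabla^2u\in L^2$ imply $u\in H^2$, with the Hessian bounded in $L^2$ by $\|\nabla^2u\|$ [18]. Applying this to cutoffs of $\Phi_k$ gives $\Phi_k\in H^2(\Omega_k)$. Hence $j_k\in L^2(\Gamma)$.

By Hopf's boundary lemma, $j_k>0$ on the open contact faces of $\Omega_k$. For odd $N$ the two central sectors share a face, so $J>0$.

Let $\mathcal G$ be the ground space at $g=\infty$, given by Theorem 1. Extend $\Phi_k\mapsto j_k$ linearly to a map $\Phi\mapsto j_\Phi$ on $\mathcal G$. Green's formula gives

$$
\mathfrak q(\Xi,\Phi)=E_*\langle\Xi,\Phi\rangle-\langle\Xi,j_\Phi\rangle_\Gamma,\qquad\Xi\in\mathcal V.
$$

Decompose $\Psi=\Phi+\Xi$ with $\Phi\in\mathcal G$ and $\Xi\perp\mathcal G$. The form of $H-FQ-E_*$ is then

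$$
\mathfrak e[\Psi]=\mathfrak q[\Xi]-E_*\|\Xi\|^2+g\|\Xi\|_\Gamma^2-2\langle\Xi,j_\Phi\rangle_\Gamma-F\langle\Psi,Q\Psi\rangle.\tag{D1}
$$

Define a matrix $\mathsf h$ on $\mathcal G$ by

$$
\langle\Phi,\mathsf h\Phi\rangle=-F\langle\Phi,Q\Phi\rangle-\|j_\Phi\|_\Gamma^2/g.
$$

**Lower bound.** There are $c,g_0>0$ such that

$$
\mathfrak q[\Xi]-E_*\|\Xi\|^2+g_0\|\Xi\|_\Gamma^2\ge2c\,\mathfrak q[\Xi]\qquad(\Xi\perp\mathcal G).
$$

Otherwise we could choose $\Xi_m\perp\mathcal G$ with $\mathfrak q[\Xi_m]=1$ and

$$
1-E_*\|\Xi_m\|^2+m\|\Xi_m\|_\Gamma^2\le1/m.
$$

A subsequence would converge weakly in $\mathcal V$ and strongly in $L^2$. Its limit $\Xi\perp\mathcal G$ would vanish on $\Gamma$ and satisfy $\mathfrak q[\Xi]\le1\le E_*\|\Xi\|^2$. It would be a further ground state at $g=\infty$, which is impossible.

Completing the square in the boundary terms of Eq. (D1) gives

$$
(g-g_0)\|\Xi\|_\Gamma^2-2\langle\Xi,j_\Phi\rangle_\Gamma\ge-\frac{\|j_\Phi\|_\Gamma^2}{g-g_0}.
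$$

The force terms containing $\Xi$ are bounded in modulus by $c\,\mathfrak q[\Xi]+CF^2\|\Phi\|^2$ for small $F$. Thus, for small $\rho$,

$$
\mathfrak e[\Psi]\ge\langle\Phi,\mathsf h\Phi\rangle-C\rho^2\|\Phi\|^2+c\,\mathfrak q[\Xi].\tag{D2}
$$

**Upper bound.** Given $\delta>0$, choose a linear map $\Phi\mapsto\Xi_\Phi\in\mathcal V$ with $\Xi_\Phi\perp\mathcal G$ and $\|\Xi_\Phi-j_\Phi\|_\Gamma\le\delta\|\Phi\|$. This is possible by density, since subtracting an element of $\mathcal G$ does not change the values on $\Gamma$. Equation (D1) gives

$$
\mathfrak e[\Phi+\Xi_\Phi/g]\le\langle\Phi,\mathsf h\Phi\rangle+(\delta^2/g+C_\delta\rho^2)\|\Phi\|^2.
$$

The squared norm of this trial state is $\|\Phi\|^2[1+O_\delta(\rho^2)]$.

By the min-max principle, the lowest $\dim\mathcal G$ eigenvalues of $\mathfrak e$ equal those of $\mathsf h$ up to $o(\rho)$. By Eq. (D2), all others exceed a positive constant.

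**Odd $N$.** In the basis $\Phi_{(N\pm1)/2}$, parity and the disjointness of the sectors give

$$
\mathsf h=-\frac{C_0}{g}-\frac Jg\,\sigma_x-F\bar Q\,\sigma_z.
$$

This proves Eq. (10). Since $J,\bar Q>0$, the splitting of $\mathsf h$ is at least a constant times $\rho$.

For the two lowest normalized eigenstates, Eq. (D2) gives $\mathfrak q[\Xi]=O(\rho)$. Let $\lambda_-\le0$ be the lower eigenvalue of $\mathsf h$. For the ground state, Eq. (D2) also gives $\langle\Phi,(\mathsf h-\lambda_-)\Phi\rangle=o(\rho)$. The ground state is therefore within $o(1)$ of the lower eigenvector of $\mathsf h$, which yields $\langle Q\rangle$ in Eq. (11). By orthogonality, the first excited state approaches the upper eigenvector.

At $F=0$, in terms of the exact eigenpairs $(e_m,|m\rangle)$,

$$
\chi=2\sum_{m\ge1}\frac{|\langle m|Q|0\rangle|^2}{e_m-e_0}.\tag{D3}
$$

Here $|\langle1|Q|0\rangle|\to\bar Q$ and $e_1-e_0=(2J/g)[1+o(1)]$. The terms with $m\ge2$ sum to at most $C\langle Q^2\rangle=O(1)$. This completes Eq. (11).

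**Even $N$.** Now $\mathcal G$ is spanned by the reflection-symmetric state $\Phi_{N/2}$. Equation (D2) gives a uniform gap and the convergence of the ground state to $\Phi_{N/2}$. Hence $\langle Q\rangle\to0$, and Eq. (D3) stays bounded. ∎

**Proof of the Corollary.** A delta barrier leaves the one-particle form unchanged on a subspace of codimension one. Its levels therefore interlace with the oscillator levels, and

$$
N^2/2\le\varepsilon(x_I;g)\le N^2/2+N.
$$

Since $\varepsilon$ increases with $g$, it converges boundedly as $g\to\infty$. By compactness of the resolvent, the adiabatic eigenvalues converge to those of a one-dimensional oscillator with a bounded additional potential. These eigenvalues are simple, so the adiabatic gap has a positive limit. As $\langle x_I^2\rangle$ stays bounded, the analogue of Eq. (D3) bounds $\chi_{\rm BO}$. ∎
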